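\documentclass[letterpaper,11pt,nofootinbib]{revtex4-2}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\sys}{{\rm sys}}
\newcommand{\mass}{{\bf M}}

\begin{document}
\title{Rotated Toric Codes Beyond Square-Root Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that rotating the boundary conditions of the hypercubic toric code can improve the exponent of its distance. In every sufficiently large dimension $D$ we give rotated toric codes on $n$ qubits, of arbitrarily large distance $d$, for which $n/d^2$ is exponentially small in $D$. Letting $D$ grow gives $d\geq n^{1/2+\epsilon}$, for a very small constant $\epsilon>0$, with checks of weight $O(\log n)$. These are stabilizer codes if one direction has open boundary conditions, and subsystem codes if all directions are periodic. The proof rests on two inequalities for general lattices. One bounds the weight of a mod $2$ cycle of any dimension by the minimum $\ell_1$ norm of the lattice, and the other bounds the weight of a cocycle by counting short dual vectors. We also show that rotation reduces the qubit count of the self-dual $(D/2,D/2)$ code by a factor $2^{D-o(D)}$ at given distance.
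\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The checks of the toric code are fixed by the hypercubic lattice, but its periods may be any full-rank lattice $\Lambda\subseteq\ZZ^D$, and a good choice saves qubits. In two dimensions, periods along the diagonals lower the ratio $n/d^2$ of qubit count to squared distance from $2$ to $1$~\cite{bombin}. Aasen, Haah, Hastings and Wang~\cite{ahhw} studied such ``rotated'' codes in higher dimensions. For the four-dimensional $(2,2)$ code their computer search lowers the ratio from $6$ to $1.2$, and to $1.185\ldots$ if some logical qubits are treated as gauge qubits. For large $D$ they proved that the minimum $\ell_1$ norm in $\Lambda$ can be of order $D\det(\Lambda)^{1/D}$. This determines the weight of string operators. It leaves open the weight of logical operators of higher dimension, and so does not say how small $n/d^2$ can be.

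Later work has developed the four-dimensional codes~\cite{computer,amc} and the codes with qubits on edges~\cite{zou}. In particular, Zou~\cite{zou} found the exact $X$ and $Z$ distances of the edge codes on Minkowski's lattice and on Hadamard lattices, and both families have $d_Xd_Z=n$. The work closest to ours is older. Hastings~\cite{hastings} conjectured that a nontrivial mod $2$ cycle in a hypercubic torus is never much smaller than the smallest flat one. He showed that, \emph{assuming this conjecture}, random lattices give distance $n^{1-\epsilon}$, and noted that a version of it for other cell dimensions would make $d_Xd_Z$ polynomially larger than $n$. The obstacle is that a mod $2$ cycle need be neither flat nor orientable. To our knowledge, no power-law improvement over $\sqrt n$ has been proved for these codes.

Here we prove one. For all large $D$ we obtain rotated toric codes with
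\[
 \frac{n}{d^2}\leq e^{-cD}
\]
and arbitrarily large $d$, where $c>0$ is an absolute constant. The smallest of these codes in each dimension have $k$ logical qubits and checks of weight $O(\log n)$, with
\[
 d\geq n^{1/2+\epsilon},\qquad k\geq n^{\epsilon}.
\]
See Theorem~\ref{thm:main}. On a closed torus these are subsystem codes in the same sense as the code of ratio $1.185\ldots$ above: all checks commute, and some logical qubits are left unused. Opening the boundary in one direction removes the unused qubits and gives stabilizer codes obeying the same bounds. We also obtain stabilizer codes on closed tori with $d_Xd_Z\geq n^{1+\epsilon}$, with no conjecture.

These results are asymptotic. Our proof gives $\epsilon=10^{-14}$, and it does not improve the four-dimensional examples. We do not prove Hastings' conjecture, and we do not know whether a rotated code on a closed torus can protect \emph{all} of its logical qubits to distance $n^{1/2+\epsilon}$. For that problem we reach $\sqrt n\,e^{-O(\sqrt{D\log D})}$, against $\sqrt n\,2^{-D/2+o(D)}$ without rotation. Other complexes are of course known to exceed square-root distance~\cite{fml,hho,pk}, even with linear distance and bounded weight~\cite{pk}, and they lead to curved manifolds with power-law mod $2$ systolic freedom~\cite{fh}. What we show is that, for a power law, the ordinary hypercubic checks and a good choice of boundary conditions are enough.

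In Section~\ref{sec:setup} we define the codes and collect the standard tools. In Section~\ref{sec:Z} we bound the $Z$ distance. This is the main step: we map a cycle into another flat manifold, in which Euclidean geometry detects the $\ell_1$ norm of the original lattice. In Section~\ref{sec:X} we bound the $X$ distance by Fourier analysis of a minimal surface. In Section~\ref{sec:asym} we apply both bounds to a random lattice. Finally, Section~\ref{sec:selfdual}, which does not depend on Sections~\ref{sec:Z}--\ref{sec:asym}, treats the self-dual codes.

\section{Rotated toric codes and their systoles}
\label{sec:setup}

\subsection{Notation}

Logarithms are natural, $|\cdot|$ is the Euclidean norm, and $\|\cdot\|_1$ is the $\ell_1$ norm. Let $\Lambda\subseteq\ZZ^D$ be a full-rank lattice with determinant $N$ and dual lattice $\Lambda^*$, and cellulate $T=\RR^D/\Lambda$ by unit cubes. All chains have $\ZZ_2$ coefficients. The $(p,D-p)$ toric code has qubits on $p$-cells, $X$-checks on $(p-1)$-cells and $Z$-checks on $(p+1)$-cells.

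Write $\sys_p(\Lambda)$ for the least number of cells in a homologically nontrivial $p$-cycle. The dual cellulation is a translate of the original one, so the code has
\[
 n=\binom Dp N,\qquad k=\binom Dp,\qquad d_Z=\sys_p(\Lambda),\qquad d_X=\sys_{D-p}(\Lambda).
\]
We write $\lambda$ for the least $\ell_1$ norm of a nonzero vector in $\Lambda$. It equals $\sys_1(\Lambda)$.

Every lattice gives a family of codes by scaling, since for each integer $m\geq1$
\begin{equation}
 \sys_p(m\Lambda)\geq m^p\,\sys_p(\Lambda).
 \label{eq:scale}
\end{equation}
To see this, choose independently for each coordinate a uniformly random residue mod $m$, and collapse every interval $[j,j+1]$ in that coordinate unless $j$ has the chosen residue. This defines a cellular map $\RR^D/m\Lambda\to\RR^D/\Lambda$ homotopic to $x\mapsto x/m$. Each $p$-cell survives with probability $m^{-p}$, and a nontrivial cycle always has a nontrivial image. Taking expectations gives~\eqref{eq:scale}.

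\subsection{Balancing the two distances}

Our lattices will have $d_X$ much larger than $d_Z$. We correct this by adding one unrotated direction, which is the distance balancing of Ref.~\cite{weight}.

\begin{lemma}
\label{lem:balance}
Let $1\leq p<D$ and $\ell\geq1$. Consider the following two codes, with qubits on $(p+1)$-cells.
\begin{itemize}
\item[\bf a.] The toric code on $T\times[0,\ell]$, with all cells contained in the two ends removed.
\item[\bf b.] The toric code of the lattice $\Lambda\oplus\ell\ZZ\subseteq\ZZ^{D+1}$, with $\binom D{p+1}$ suitable logical qubits treated as gauge qubits.
\end{itemize}
Both have checks of weight at most $2D+2$, and
\[
 n\leq \ell N\binom{D+1}{p+1},\qquad k=\binom Dp,\qquad
 d\geq\min\{\ell\,\sys_p(\Lambda),\ \sys_{D-p}(\Lambda)\}.
\]
In case {\bf b}, $d$ is the dressed distance.
\end{lemma}
\begin{proof}
The qubit count and the check weights are immediate. Call the cells $\sigma\times[j-1,j]$, with $\sigma$ a $p$-cell of $T$, the $j$-th layer. A $p$-cycle of $T$ repeated in every layer is a $Z$-type logical operator, and a $p$-cocycle of $T$ placed in the first layer is an $X$-type logical operator. They pair as they do in $T$, so they define $\binom Dp$ logical qubits. By the K\"unneth formula there are no others in case {\bf a}. In case {\bf b} there are $\binom D{p+1}$ others, which we take as the gauge qubits.

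Consider a $Z$-type operator that commutes with the checks. Its restrictions to the $\ell$ layers are cycles of $T$, all homologous to each other. If it acts nontrivially on the retained qubits, then the cycle in the first layer pairs nontrivially with some cocycle. So all $\ell$ cycles are nontrivial, and the weight is at least $\ell\,\sys_p(\Lambda)$.

For an $X$-type operator that commutes with the checks, the sum of its restrictions to the layers is a cocycle of $T$. If the operator acts nontrivially on the retained qubits, this cocycle is nontrivial, and the weight is at least $\sys_{D-p}(\Lambda)$.
\end{proof}

\subsection{Minimal surfaces mod $2$}

We use two standard facts from geometric measure theory. Chains here are flat chains mod $2$ in a closed Riemannian manifold. The mass, or Riemannian volume, of a chain is denoted by $\mass$, and $\omega_q$ is the volume of the unit ball in $\RR^q$.
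\begin{itemize}
\item[\bf 1.] (Refs.~\cite{fleming} and~\cite[4.2.26, 4.4]{federer}.) These chains compute homology with $\ZZ_2$ coefficients. A sequence with bounded mass and bounded boundary mass has a subsequence converging in the flat norm. Mass is lower semicontinuous, and homology classes are closed, under this convergence. A $q$-chain of finite mass is rectifiable, and its mass measure $\mu$ is $q$-dimensional Hausdorff measure restricted to a rectifiable set.

\item[\bf 2.] (Monotonicity formula~\cite[\S17]{simon}.) Let $y$ be in the support of such a measure $\mu$, and suppose that the ball $B(y,r)$ is Euclidean. Suppose that the first variation of mass along every smooth vector field $\zeta$ supported in this ball is at most $\kappa\int|\zeta|\,d\mu$ in absolute value. Then $e^{\kappa\sigma}\sigma^{-q}\mu(B(y,\sigma))$ is nondecreasing for $0<\sigma\leq r$, and is at least $\omega_q$.
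\end{itemize}

\section{A method to bound the $Z$ distance}
\label{sec:Z}

Applying the monotonicity formula directly in $T$ bounds $\sys_p$ in terms of the shortest \emph{Euclidean} vector of $\Lambda$; an argument of this kind is used for hyperbolic codes in Ref.~\cite{gl}. For a random lattice this loses a factor of about $(D/p)^{p/2}$, which is the whole margin by which we will exceed $\sqrt n$. We therefore need a bound in terms of the $\ell_1$ norm.

\begin{theorem}
\label{thm:Z}
If $2\leq p\leq D$ and $\lambda\geq16p$, then
\[
 \sys_p(\Lambda)\geq\left(\frac{\lambda/p}{27\sqrt{\log(\lambda/p)}}\right)^{p}.
\]
\end{theorem}

The bound does not depend on $D$, and it is optimal apart from the constant and the logarithm. Indeed, the lattices of Ref.~\cite{ahhw} in dimension $p$ have determinant $O(\lambda/p)^p$, and the direct sum of such a lattice with $\lambda\ZZ^{D-p}$ has a nontrivial $p$-cycle of that weight. We prove the theorem after two lemmas.

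\subsection{Cycles in the thick part of a flat manifold}

The first lemma is a version of the Euclidean filling radius inequality~\cite{bs,gromov}. We include a proof because we can control the injectivity radius only along the cycle.

\begin{lemma}
\label{lem:thick}
Let $z$ be a homologically nontrivial $p$-cycle of finite mass in a closed flat manifold, with $p\geq2$. If the injectivity radius is at least $r$ at every point of the support of $z$, then
\[
 \mass(z)\geq\left(\frac r{3\sqrt p}\right)^p.
\]
\end{lemma}
\begin{proof}
Let $\delta$ be the distance to the support of $z$. In a flat manifold, the injectivity radius at a point is half the least displacement of a lift of that point by a nontrivial deck transformation. It is therefore $1$-Lipschitz, and so is at least $r-\delta$ everywhere.

Put $\kappa=3/r$. By fact {\bf 1} there is a $(p+1)$-chain $b$ minimizing $\mass(z+\partial b)+\kappa\mass(b)$. Let $z'=z+\partial b$. Comparison with the zero chain gives
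\[
 \mass(z')+\kappa\mass(b)\leq\mass(z).
\]
Flowing $z'$ for time $t$ along a vector field $\zeta$ sweeps out a chain of mass at most $|t|\int_{z'}|\zeta|+o(t)$, and we may add that chain to $b$. By minimality, $z'$ satisfies the hypothesis of fact {\bf 2} with this $\kappa$. Likewise, $b$ has zero first variation away from the supports of $z$ and $z'$.

Suppose first that the support of $z'$ has a point with $\delta\leq2r/3$. The ball of radius $r/3$ about it is Euclidean, so $\mass(z')\geq e^{-1}\omega_p(r/3)^p$.

Suppose instead that $\delta>2r/3$ on the support of $z'$. Then the support of $b$ has a point with $\delta=r/3$, since otherwise the part of $b$ in $\{\delta<r/3\}$ would have boundary $z$. The open ball of radius $r/3$ about that point is Euclidean and misses both $z$ and $z'$. Hence $\kappa\mass(b)\geq\omega_{p+1}(r/3)^p$.

Finally, inscribing a cube in the unit ball gives $\omega_q\geq(2/\sqrt q)^q$. So both $e^{-1}\omega_p$ and $\omega_{p+1}$ are at least $p^{-p/2}$ for $p\geq2$.
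\end{proof}

\subsection{Entropic projection}

It follows from work of Arora, Rao and Vazirani~\cite{arv} and of Chawla, Gupta and R\"acke~\cite{cgr} that $w$ points of $\ell_1$ can be mapped to Euclidean space with distortion $O(\sqrt{\log w})$ at any one chosen scale. We need a map of this kind on the lift of a cycle of weight $w$. It must respect the action of $\Lambda$, and its distortion must depend on $w$ and not on the size of the lift. We construct it directly, as a projection onto a convex hull regularized by entropy. The next lemma uses the usual strong convexity argument for entropic smoothing; compare Ref.~\cite{nesterov}.

\begin{lemma}
\label{lem:proj}
Let $\phi$ map a finite set $S$ to a Euclidean space, and let $s>0$. For $u\in\RR^S$, let $P_u$ be the probability distribution on $S$ that minimizes
\[
 \frac1{2s}\Bigl|\sum_x P(x)\phi(x)\Bigr|^2+\sum_xP(x)\bigl(\log P(x)-u(x)\bigr),
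\]
and let $f(u)=\sum_xP_u(x)\phi(x)$. Then $|f(u)-f(u')|\leq\frac12\sqrt s\,\|u-u'\|_\infty$.
\end{lemma}
\begin{proof}
The minimizer is unique by strict convexity, and it is strictly positive because $t\log t$ has infinite slope at $0$. So
\[
 \langle f(u),\phi(x)\rangle/s+\log P_u(x)-u(x)
\]
does not depend on $x$. Subtract the same expression for $u'$, multiply by $P_u(x)-P_{u'}(x)$, and sum over $x$. This gives
\[
 \frac{|f(u)-f(u')|^2}s+\sum_x(P_u-P_{u'})\log\frac{P_u}{P_{u'}}=\sum_x(P_u-P_{u'})(u-u').
\]
Let $a=\|P_u-P_{u'}\|_1$. The sum on the left is a sum of two relative entropies, and is at least $a^2$ by Pinsker's inequality. Hence
$|f(u)-f(u')|^2/s\leq a\|u-u'\|_\infty-a^2\leq\frac14\|u-u'\|_\infty^2$.
\end{proof}

\subsection{Mapping a cycle to a flat manifold}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
Let $c$ be a nontrivial $p$-cycle of weight $w$, and let $V\subseteq T$ be the union of its closed cells. Put
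\[
 \beta=\log(2w),\qquad h=\frac{4\beta}\lambda,\qquad s=\frac\lambda{64\beta}.
\]
Let $M$ be a large multiple of $2N$, so that $M\ZZ^D\subseteq\Lambda$. Let $\hat V$ be the preimage of $V$ in $\hat T=\RR^D/M\ZZ^D$. Let $\rho$ be the path metric of $\hat V$, with lengths measured in $\ell_1$. For $y\in\hat V$, let $S_y$ be the set of centers of the $p$-cells in the component of $\hat V$ that contains $y$. Every $y$ is within distance $p/2$ of a point of $S_y$.

\paragraph{Growth of the lift---}
We claim that
\begin{equation}
 \sum_{x\in S_y}e^{-h\rho(x,y)}\leq e^\beta.
 \label{eq:growth}
\end{equation}
Distinct points of $\hat T$ with the same image in $T$ are at distance at least $\lambda$. So an open $\rho$-ball of radius $\lambda/2$ contains at most $w$ centers. If $\rho(x,y)<j\lambda/4$, divide a path from $y$ to $x$ into $j$ pieces of length less than $\lambda/4$, and move each division point to a center within distance $p/2$. Consecutive points are then at distance less than $\lambda/4+p<\lambda/2$. Hence there are at most $w^j$ such $x$. The sum in~\eqref{eq:growth} is therefore at most $\sum_{j\geq1}w^j(2w)^{1-j}=2w$, as claimed.

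\paragraph{Embedding in a cube---}
Define a continuous function $\psi$ by $\psi(t)=t-\frac12$ on $[0,1]$, $\psi(t)=\frac12$ on $[1,M/2]$, and $\psi(t+M/2)=-\psi(t)$. Let $J=DM/2$, and define $\phi:\hat T\to[-\frac12,\frac12]^J$ by
\[
 \phi(y)_{i,j}=\psi(y_i-j),\qquad 1\leq i\leq D,\quad 0\leq j<M/2.
\]
This is the standard embedding of a product of even cycles in a cube. As $y_i$ crosses a unit interval, one coordinate of $\phi$ moves at unit speed from $\pm\frac12$ to $\mp\frac12$, and any $M/2$ consecutive intervals move different coordinates. In particular, on each cell $\phi$ is an isometry for both the $\ell_1$ and the Euclidean norm. Translation by a unit vector acts on one block of coordinates as a signed cyclic shift. So $\phi(y+v)=O_v\phi(y)$, where $v\mapsto O_v$ is a representation of $\ZZ^D$ by signed permutation matrices.

Let $v\in\Lambda\setminus M\ZZ^D$ and $y\in\hat V$. Reduce $v$ mod $M$ so that $|v_i|\leq M/2$ for all $i$; it remains a nonzero vector of $\Lambda$. The segment from $y_i$ to $y_i+v_i$ contains $|v_i|$ whole unit intervals if $y_i$ is an integer, and at least $|v_i|-1$ otherwise. At most $p$ coordinates of $y$ are not integers, so
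\begin{equation}
 |\phi(y+v)-\phi(y)|^2\geq\lambda-p\geq\tfrac{15}{16}\lambda.
 \label{eq:sep}
\end{equation}

\paragraph{Projecting---}
For $y\in\hat V$, apply Lemma~\ref{lem:proj} to $S_y$, with
\[
 u_y(x)=\langle\phi(x),\phi(y)\rangle/s-h\rho(x,y),
\]
and put $F(y)=f(u_y)$. Translation by $v\in\Lambda$ preserves $\hat V$ and $\rho$. By uniqueness of the minimizer, $F(y+v)=O_vF(y)$.

If $y$ and $y'$ lie in one closed cell, then $\|u_y-u_{y'}\|_\infty\leq(\frac1{2s}+h)\|y-y'\|_1$. Since $sh=\frac1{16}$, the lemma gives
\begin{equation}
 |F(y)-F(y')|\leq\frac9{32\sqrt s}\,\|y-y'\|_1=\frac94\sqrt{\frac\beta\lambda}\,\|y-y'\|_1.
 \label{eq:lip}
\end{equation}

Next we show that $F$ stays close to $\phi$. Completing the square, $P_{u_y}$ minimizes
\[
 \frac1{2s}\Bigl|\sum_xP(x)\phi(x)-\phi(y)\Bigr|^2+\sum_xP(x)\bigl(\log P(x)+h\rho(x,y)\bigr).
\]
The second term is at least $-\beta$ for every $P$, by~\eqref{eq:growth} and Jensen's inequality. For the point mass at the center of a $p$-cell containing $y$, the whole expression is at most $p/(8s)+hp/2$. Using $p\leq\lambda/16$, we get
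\[
 |F(y)-\phi(y)|^2\leq\frac p4+shp+2s\beta\leq\frac\lambda{64}+\frac\lambda{256}+\frac\lambda{32}=\frac{13}{256}\lambda.
\]
Together with~\eqref{eq:sep}, this shows that for $v\in\Lambda\setminus M\ZZ^D$,
\begin{equation}
 |F(y+v)-F(y)|\geq\Bigl(\frac{\sqrt{15}}4-\frac{\sqrt{13}}8\Bigr)\sqrt\lambda>\frac{\sqrt\lambda}2.
 \label{eq:disp}
\end{equation}

\paragraph{The flat manifold---}
Let $\eta=M^{-1/2}$. Let $W$ be the quotient of $\RR^J\times\RR^D$ by the group of isometries
\[
 (g,y)\mapsto(O_vg+Mv',\ y+\eta v),\qquad v\in\Lambda,\quad v'\in\ZZ^J.
\]
The action is free, proper and cocompact, so $W$ is a closed flat manifold. The map $y\mapsto(F(y),\eta y)$, defined on the preimage of $V$ in $\RR^D$, descends to a Lipschitz map $V\to W$. Let $z$ be the image of $c$. The projection $W\to T$ given by $(g,y)\mapsto y/\eta$ takes $z$ back to $c$, so $z$ is nontrivial.

Consider how far a nontrivial group element moves the point $(F(y),\eta y)$. If $v'\neq0$, it moves by at least $M-1$, because all entries of $F$ lie in $[-\frac12,\frac12]$. If $v$ is a nonzero vector of $M\ZZ^D$, it moves by at least $\sqrt M$. In the remaining case~\eqref{eq:disp} applies. So for large $M$ the injectivity radius is at least $\sqrt\lambda/4$ on the support of $z$.

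By~\eqref{eq:lip} and Hadamard's inequality, the image of each cell of $c$ has mass at most $(\frac94\sqrt{\beta/\lambda}+\eta)^p$. Lemma~\ref{lem:thick} now gives
\[
 w\Bigl(\frac94\sqrt{\frac\beta\lambda}+\eta\Bigr)^p\geq\mass(z)\geq\Bigl(\frac{\sqrt\lambda}{12\sqrt p}\Bigr)^p.
\]
Letting $M\to\infty$, we find $w\geq\bigl(\lambda/(27\sqrt{p\beta})\bigr)^p$. If $2w\leq(\lambda/p)^p$, then $\beta\leq p\log(\lambda/p)$ and the theorem follows. If $2w>(\lambda/p)^p$, the claimed bound holds already.
\end{proof}

\section{A method to bound the $X$ distance}
\label{sec:X}

For small $p$ the $X$-type logical operators are cycles of small \emph{codimension}, and Theorem~\ref{thm:Z} is too weak for them. We use the dual lattice instead. The argument combines the Gaussian form of the monotonicity formula~\cite{huisken} with Poisson summation, in the spirit of Banaszczyk's transference theorems~\cite{ban}. For $p=1$ it is akin to Buser's bound on area in terms of a spectral gap~\cite{buser}; see Ref.~\cite{milman} for isoperimetry on flat tori.

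\begin{theorem}
\label{thm:X}
Let $1\leq p<D$ and $R>0$. Let $\nu$ be the number of $\xi\in\Lambda^*$, including zero, with $|\xi|<R$. Then
\[
 \sys_{D-p}(\Lambda)\geq\frac N{2\nu}\left(\frac R{\sqrt p}\right)^p.
\]
\end{theorem}
\begin{proof}
Put $q=D-p$. Take a nontrivial cellular $q$-cycle of least weight and, by fact {\bf 1}, a chain of least mass in its homology class. Let $\mu$ be the mass measure of that chain and let $A=\mu(T)$, so that $0<A\leq\sys_q(\Lambda)$. The first variation of $\mu$ vanishes. This is a local property, so it also holds for the periodic lift $\tilde\mu$ of $\mu$ to $\RR^D$.

For $y$ in the support of $\tilde\mu$ and $t>0$, define
\[
 \Theta(t,y)=t^{-q/2}\int e^{-\pi|x-y|^2/t}\,d\tilde\mu(x)
 =\int_0^\infty\frac{\tilde\mu(B(y,\sigma\sqrt t))}{(\sigma\sqrt t)^q}\,2\pi\sigma^{q+1}e^{-\pi\sigma^2}\,d\sigma.
\]
By fact {\bf 2} with $\kappa=0$, this is nondecreasing in $t$. It is also at least its value for a $q$-plane through $y$, which is $1$. So $G(t)=\int_T\Theta(t,y)\,d\mu(y)$ is nondecreasing, and $G(t)\geq A$.

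Let $\hat\mu(\xi)=\int_Te^{-2\pi i\langle\xi,x\rangle}d\mu(x)$. Poisson summation gives
\[
 G(t)=\frac{t^{p/2}}N\sum_{\xi\in\Lambda^*}|\hat\mu(\xi)|^2e^{-\pi t|\xi|^2}.
\]
The inequality $G'(t)\geq0$ says that the mean of $|\xi|^2$, weighted by the terms of this sum, is at most $p/(2\pi t)$. Take $t=p/R^2$. By Markov's inequality, the terms with $|\xi|<R$ make up at least half of the sum. Each of them is at most $A^2$, so
\[
 A\leq G(t)\leq 2\nu A^2t^{p/2}/N.
\]
Dividing by $A$ proves the theorem.
\end{proof}

\section{Distance in Large Dimensions}
\label{sec:asym}

\subsection{Random lattices}

We use the random lattices of prime determinant considered in Ref.~\cite{ahhw}, and the same first moment method. We also need to control the dual lattice. It always contains $\ZZ^D$, and we ask that it contain no other short vectors.

\begin{lemma}
\label{lem:random}
For $D\geq3$ and real $L\geq60$, there is a lattice $\Lambda\subseteq\ZZ^D$ with $L^D\leq N\leq2L^D$ such that
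\[
 \lambda>\frac{LD}{12},\qquad\text{and}\qquad |\xi|>\frac{\sqrt D}{12L}\quad\text{for all }\xi\in\Lambda^*\setminus\ZZ^D.
\]
\end{lemma}
\begin{proof}
Let $K\geq60$. The unit cubes centered at the integer vectors of $\ell_1$ norm at most $KD/12$ lie in the $\ell_1$ ball of radius $KD/12+D/2$. So the number of these vectors is at most
\begin{equation}
 \frac{(KD/6+D)^D}{D!}\leq\bigl(e(K/6+1)\bigr)^D\leq(K/2)^D.
 \label{eq:count}
\end{equation}
Choose a prime $N$ in $[L^D,2L^D]$ and a uniformly random $a\in\ZZ_N^D$. Let $\Lambda$ consist of the integer vectors $v$ with $\langle a,v\rangle\equiv0\bmod N$. If $a\neq0$, then $\Lambda$ has determinant $N$ and $\Lambda^*=\ZZ^D+\ZZ a/N$.

A nonzero integer vector of $\ell_1$ norm at most $LD/12<N$ lies in $\Lambda$ with probability $1/N$. By~\eqref{eq:count} with $K=L$, the bound on $\lambda$ fails with probability at most $2^{-D}$.

Call $a$ bad if it is congruent mod $N$ to a multiple of an integer vector of $\ell_1$ norm at most $ND/(12L)$. In particular, $a=0$ is bad. By~\eqref{eq:count} with $K=N/L$, the probability that $a$ is bad is at most $N(2L)^{-D}\leq2^{1-D}$. For $a\neq0$ and $\xi\in\Lambda^*\setminus\ZZ^D$, the vector $a$ is congruent to a multiple of $N\xi$. So if $a$ is not bad, then $\|\xi\|_1>D/(12L)$, and the bound on $|\xi|$ follows by Cauchy--Schwarz. The two failure probabilities sum to less than $1$.
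\end{proof}

\subsection{The product of the distances}

\begin{theorem}
\label{thm:product}
Let $2\leq p\leq D/3600$ and put $L=\sqrt{D/p}$. There is a lattice $\Lambda\subseteq\ZZ^D$ with $L^D\leq N\leq2L^D$ whose $(p,D-p)$ toric code has
\[
 d_Z\geq a_Z:=\left(\frac{L^3}{324\sqrt{3\log L}}\right)^p,\qquad
 d_X\geq a_X:=\frac N{(12\sqrt{\log L})^p}.
\]
In particular,
\begin{equation}
 \frac{d_Xd_Z}n\geq\frac{a_Xa_Z}{\binom DpN}\geq\left(\frac{\sqrt{D/p}}{10^4\log(D/p)}\right)^p.
 \label{eq:product}
\end{equation}
\end{theorem}
\begin{proof}
We have $L\geq60$, so we may take the lattice of Lemma~\ref{lem:random}. It has $\lambda/p\geq L^3/12\geq16$. The function $x/\sqrt{\log x}$ is increasing in this range, so Theorem~\ref{thm:Z} gives $d_Z\geq a_Z$.

Apply Theorem~\ref{thm:X} with $R^2=p/(36\log L)$. Since $\log L>4$, we have $R<\sqrt p/12=\sqrt D/(12L)$. So every $\xi$ counted by $\nu$ is an integer vector, and satisfies $\|\xi\|_1\leq|\xi|^2<R^2$. With $\theta=L^{-3}$,
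\[
 \nu\leq\sum_{\xi\in\ZZ^D}\theta^{\|\xi\|_1-R^2}
 =\theta^{-R^2}\Bigl(\frac{1+\theta}{1-\theta}\Bigr)^D
 \leq e^{p/12}e^{3\theta D}\leq e^{p/12+p/20}.
\]
Thus $2\nu\leq2^p$ for $p\geq2$, and $d_X\geq a_X$.

For~\eqref{eq:product}, use $\binom Dp\leq(eL^2)^p$, $\log(D/p)=2\log L$, and $324\sqrt3\cdot12e<2\cdot10^4$.
\end{proof}

\subsection{Beyond the square root}

The right side of~\eqref{eq:product} is exponentially large once $D/p$ exceeds a constant. With $D/p$ bounded, the number of qubits is only exponential in $D$, so the gain is a power of $n$. We have made no effort to optimize the constants.

\begin{theorem}
\label{thm:main}
Let $D$ be sufficiently large, let $p=\lfloor10^{-12}D\rfloor$ and $\epsilon=10^{-14}$, and let $\Lambda$ be the lattice of Theorem~\ref{thm:product}.
\begin{itemize}
\item[\bf i.] For every integer $m\geq1$ there is an $\ell$ such that both codes of Lemma~\ref{lem:balance}, built from $m\Lambda$, have $d\geq m$ and
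\[
 n/d^2\leq\exp(-10^{-12}D).
\]
\item[\bf ii.] For $m=1$ these codes have $d\geq n^{1/2+\epsilon}$, $k\geq n^\epsilon$, and checks of weight $O(\log n)$.
\item[\bf iii.] The $(p,D-p)$ stabilizer code on $\RR^D/\Lambda$ has $d_Xd_Z\geq n^{1+\epsilon}$.
\end{itemize}
\end{theorem}
\begin{proof}
Since $D/p\geq10^{12}$ and $\log10^{12}<27.7$, the right side of~\eqref{eq:product} is at least $3^p$. Also $1\leq a_Z\leq a_X\leq N$, since $N\geq L^{3p}$. Put
\[
 d_0=m^{D-p}a_X,\qquad \ell=\Bigl\lceil\frac{d_0}{m^pa_Z}\Bigr\rceil\leq\frac{2d_0}{m^pa_Z}.
\]
By~\eqref{eq:scale} and Lemma~\ref{lem:balance}, $d\geq d_0\geq m$. Using $\binom{D+1}{p+1}\leq\frac Dp\binom Dp$, we have for large $D$
\[
 n\leq\ell\,m^DN\binom{D+1}{p+1}
 \leq\frac{2D}p\cdot\frac{\binom DpN}{a_Xa_Z}\,d_0^2
 \leq\frac{2D}p\,3^{-p}d_0^2
 \leq\exp(-10^{-12}D)\,d_0^2.
\]
This proves {\bf i}.

For $m=1$ and large $D$, it follows that
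\[
 e^D\leq N\leq n\leq d_0^2\leq N^2\leq4(D/p)^D\leq e^{28D}.
\]
So $D\leq\log n$, which bounds the check weight. Moreover $d^2/n\geq\exp(10^{-12}D)\geq n^{2\epsilon}$ and $k\geq(D/p)^p\geq n^\epsilon$. This proves {\bf ii}.

The code in {\bf iii} has $n\leq2^DN\leq e^{28D}$ qubits, and so $d_Xd_Z/n\geq3^p\geq n^\epsilon$.
\end{proof}

\section{Self-Dual Codes}
\label{sec:selfdual}

We finish with the $(D/2,D/2)$ code, the direct analogue of the four-dimensional $(2,2)$ code. Here all directions are periodic and all logical qubits are protected. Without rotation it has $n/d^2=\binom D{D/2}=2^{D-o(D)}$. We show that a literal rotation of the cubic lattice of periods removes this exponential overhead.

\subsection{A bound by minors}

The following projection argument is standard. For membranes of codimension one, a closely related bound is Proposition~1(c) of Ref.~\cite{zou}.

\begin{lemma}
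\label{lem:minor}
Let the rows of a matrix $A$ be a basis of $\Lambda^*$. If every $p$-by-$p$ minor of $A$ has absolute value at most $\Delta$, then $\sys_p(\Lambda)\geq1/\Delta$.
\end{lemma}
\begin{proof}
The map $x\mapsto Ax$ identifies $T$ with $\RR^D/\ZZ^D$. By the K\"unneth formula, a nontrivial $p$-cycle projects with odd degree to one of the coordinate $p$-tori of $\RR^D/\ZZ^D$. So it covers that torus, which has volume $1$. The image of each cell has volume at most the absolute value of a minor of $A$.
\end{proof}

For example, the four-dimensional Hadamard lattice has a dual basis with entries $\pm1/4$, so we may take $\Delta=1/8$. This recovers by hand the bound $d\geq8$ for the $[[96,6,8]]$ code of Ref.~\cite{ahhw}.

\subsection{Random rotations}

\begin{theorem}
For every even $D$ there are rotated $(D/2,D/2)$ toric codes, of arbitrarily large distance, with
\[
 n/d^2\leq\exp\bigl(3\sqrt{D\log D}\bigr).
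\]
\end{theorem}
\begin{proof}
Let $p=D/2$ and $k=\binom Dp$. For an orthogonal matrix $U$, let $\Delta(U)$ be the largest absolute value of a $p$-by-$p$ minor. Suppose that $U$ is rational, and choose an integer $m\geq1$ such that $mU$ is integral. The rows of $mU$ generate a lattice of determinant $m^D$, with dual basis $U/m$. By Lemma~\ref{lem:minor} its code has $d\geq m^p/\Delta(U)$, so $n/d^2\leq k\Delta(U)^2$. The Cayley transform shows that rational matrices are dense in the orthogonal group. It therefore suffices to find a real orthogonal $U$ with $k\Delta(U)^2<\exp(3\sqrt{D\log D})$.

Take $U$ from the Haar measure. All of its squared $p$-by-$p$ minors have the same distribution; let $Y$ be the leading one. If $H$ is a $2p$-by-$p$ standard Gaussian matrix, then $H(H^TH)^{-1/2}$ is distributed as the first $p$ columns of $U$, and is independent of $H^TH$. So, with $H_1$ the upper half of $H$, for each integer $r\geq1$,
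\[
 \mathbb E\,Y^r=\frac{\mathbb E\det(H_1^TH_1)^r}{\mathbb E\det(H^TH)^r}.
\]
By Gram--Schmidt, these two determinants are products of independent $\chi^2_j$ variables, with $j=1,\ldots,p$ and $j=p+1,\ldots,2p$ respectively. Since $\mathbb E(\chi_j^2)^r=\prod_{i=0}^{r-1}(j+2i)$,
\[
 \mathbb E\,Y^r=\prod_{i=0}^{r-1}\frac{\binom{p+2i}p}{\binom{2p+2i}p}
 \leq\prod_{i=0}^{r-1}\frac{(p+1)^{2i}}k\leq\frac{D^{r(r-1)}}{k^r}.
\]
There are $k^2\leq4^D$ minors. Summing over them, we find some $U$ with $k\Delta(U)^2\leq4^{D/r}D^{r-1}$. For $r=\lceil\sqrt{D/\log D}\,\rceil$ this is at most $\exp\bigl((1+\log4)\sqrt{D\log D}\bigr)$, and $1+\log4<3$.
\end{proof}

\end{document}
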